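\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\title{Ejection by kinks from a model crystal of any thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dou, Cuevas, Eilbeck and Russell simulated an atom striking a Frenkel--Kontorova chain of 64 atoms with Morse bonds, and saw atoms leave the far face. The mica experiment behind their model involves about $10^7$ lattice spacings. We prove that in this model, for any lattice spacing $a$ and Morse parameter $b$, every sufficiently fast impact ejects the last atom, with a threshold independent of the number of atoms. The ejected atom has at least a fraction $e^{-ab}-o(1)$ of the incident speed, and a fraction $1-o(1)$ along a sequence of incident speeds. We construct exact supersonic kinks of every large charge and show that each acts as a barrier: a front which starts faster cannot become appreciably slower, however its wake evolves. A heavy surface atom is ejected as well.
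\end{abstract}

\section{Ejection through thick crystals}

Russell and Eilbeck \cite{re07} directed alpha particles at one side of a mica crystal and detected atoms leaving the other side, some $10^7$ lattice spacings away. A model of this experiment has to produce a localized mode from an impact, carry it over that distance, and release an atom at the end. Dou, Cuevas, Eilbeck and Russell \cite{dcer10} proposed a 1D model containing all three stages, and simulated it with 64 atoms. At moderate impact speeds they found breathers, whose ability to eject an atom depends on their phase and hence on the length of the crystal. At their highest speeds they found kinks, which ejected atoms more reliably. A moving kink in such a lattice generally radiates, so these runs leave open what happens in a thick crystal.

Supersonic compression kinks, or crowdions, go back to Kosevich and Kovalev \cite{kk73}. Calculations indicate that they avoid radiating only at isolated velocities \cite{sa95,sze00}, and kinks of higher charge have been studied in a driven chain with exponential forces \cite{br00}. In a realistic model of mica, Archilla et al.\ \cite{ar15,ar18} found numerically a crowdion which sheds excess energy but does not survive a deficit. Moradi Marjaneh et al.\ \cite{mo18} simulated impacts on a Morse chain with a substrate and also saw preferred velocities. Rigorous results at high energy are available for chains without a substrate, where solitary waves approach a sequence of binary collisions \cite{fm02,he17} and, for certain singular potentials, are stable under small perturbations \cite{hm19}.

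We know of no earlier proof that an impact causes ejection at arbitrary thickness, and we give one here for the model of \cite{dcer10}. The main difficulty is that an impact is not a small perturbation of a radiationless kink. The wake may take up most of the energy, and it may send out further kinks which catch up with the first. We use a convexity property of the Morse force to show that the nonlinear effect of the wake on the front has a favourable sign. This gives, in the present model, a strong form of the one-sided stability observed in \cite{ar15,ar18}.

Section 2 gives the model and the main theorem. Section 3 contains the proof, following the front from the impact to the far face. Section 4 treats a heavy surface atom, and Section 5 lists what remains open.

\section{The model}

Atoms $1,\dots,N$ form the crystal, and atom $0$ is the projectile. The Hamiltonian of \cite{dcer10} is
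\[
H=\sum_{j=0}^N\Big[\tfrac12\dot x_j^2+V(x_j)\Big]+\sum_{j=1}^N W(x_j-x_{j-1}),
\qquad W(x)=\frac{(e^{-b(x-a)}-1)^2}{2b^2},
\]
where $V(x)=\frac{a^2}{4\pi^2}\big(1-\cos\frac{2\pi x}{a}\big)$ on $[0,(N+1)a]$ and $V=0$ elsewhere. Initially the crystal is at rest with $x_j=ja$, while $x_0=-20a$ and $\dot x_0=v_0$. We omit the two auxiliary fixed particles which \cite{dcer10} places at $\pm1000a$, since $N$ is now arbitrary. The simulations there have $a=1$ and $b=2$.

The relevant speeds are
\[
\bar v_k=\frac{e^{kab}}{\sqrt2\,b},\qquad k=1,2,\dots
\]
Roughly, a sequence of binary collisions at a large speed $v$ advances each atom by $b^{-1}\ln(\sqrt2\,bv)$. At $v=\bar v_k$ each atom stops at the bottom of a well, $k$ sites from where it began.

\begin{theorem}\label{main}
Given $\alpha_0>0$ and $\Lambda>1$, there is $\ell_0$ with the following property. Let $ab\ge\alpha_0$, let $k\ge1$ be an integer with $kab\ge\ell_0$, and put $\eps=e^{-kab}$. If
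\[
(1+\eps^{1/3})\,\bar v_k\le v_0\le\Lambda\bar v_k,
\]
then for every $N\ge1$
\[
\liminf_{t\to\infty}\frac{x_N(t)}{t}\ge(1-\eps^{1/3})\,\bar v_k .
\]
\end{theorem}

\begin{corollary}\label{cor}
Fix $a,b>0$. There is $v_*$ such that every $v_0\ge v_*$ ejects the last atom, for every $N$. The ratio
\[
\Theta(v_0)=\inf_{N\ge1}\ \liminf_{t\to\infty}\frac{x_N(t)}{v_0t}
\]
satisfies $\liminf_{v_0\to\infty}\Theta\ge e^{-ab}$ and $\limsup_{v_0\to\infty}\Theta=1$.
\end{corollary}

\begin{proof}
Apply the theorem with $\Lambda=2e^{ab}$ and the largest $k$ for which $(1+e^{-kab/3})\bar v_k\le v_0$. For the last assertion take $v_0=(1+e^{-kab/3})\bar v_k$, and note that $\dot x_N^2\le v_0^2+b^{-2}$ always, by energy conservation.
\end{proof}

We work in the variables
\[
\alpha=ab,\quad \ell=k\alpha,\quad \eps=e^{-\ell},\quad s=\frac{t}{\sqrt2\,\eps},\quad
y_j=b(x_j-ja),\quad \rho_j=y_{j-1}-y_j .
\]
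The velocity is $p_j=y_j'=\dot x_j/\bar v_k$, and the equations of motion become
\begin{equation}\label{eom}
y_j''=\phi(\rho_j)-\phi(\rho_{j+1})-\eps^2g_j(y_j),\qquad \phi(\rho)=2\eps^2(e^{2\rho}-e^{\rho}).
\end{equation}
The terms $\phi(\rho_0)$ and $\phi(\rho_{N+1})$ are absent. The function $g_j$ equals
$g(y)=\frac\alpha\pi\sin\frac{2\pi y}{\alpha}$ on $[-j\alpha,(N+1-j)\alpha]$ and vanishes elsewhere.

The positive constants $c,C$ depend only on $\alpha_0$ and $\Lambda$, and never on $N$ or on the position in the chain. We write $X\lesssim X'$ for $X\le C\ell^CX'$, and $\tO(X)$ for a quantity of modulus $\lesssim X$. We always take $\ell$ large, so that a fixed positive power of $\eps$ absorbs any factor $C\ell^C$.

We have $|g|\le\ell$, $|g'|\le2$ and $|g''|\le C$. Energy conservation gives
\begin{equation}\label{energy}
\tfrac12\sum p_j^2+\eps^2\sum(e^{\rho_j}-1)^2\le\tfrac12\Lambda^2+\eps^2 .
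\end{equation}
Thus the solution is global, and at all times
\begin{equation}\label{apriori}
\sum p_j^2\le C,\qquad \rho_j\le\ell+C,\qquad -\tfrac12\eps^2\le\phi(\rho_j)\le C .
\end{equation}

The following estimate controls the passage of errors through a collision.

\begin{lemma}\label{gron}
Let $r''=\gamma r+f$ on an interval on which $|s-s_c|\le C\ell$ and $|\gamma(s)|\le Ce^{-|s-s_c|}$. If the interval contains $0$, then on it
\[
|r|+|r'|\lesssim|r(0)|+|r'(0)|+\int|f|.
\]
\end{lemma}

\begin{proof}
Put $\langle s\rangle=1+|s-s_c|$, so that $|s-s'|\le\langle s\rangle\langle s'\rangle$. Integrate the equation twice and apply Gronwall's inequality to $|r|/\langle s\rangle$. The kernel $\langle s\rangle^2|\gamma|$ has integral at most $C$. This bounds $r$, and one integration of the equation then bounds $r'$.
\end{proof}

\section{Dynamics at large $v_0$}

\subsection{Exact kinks}

We first solve \eqref{eom} on the infinite chain, with every $g_j=g$. Let
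\[
\zeta(s)=\tfrac12\ln(1+e^{2s}),
\]
which is the path of the struck atom in a single collision with purely exponential repulsion.

\begin{proposition}\label{kink}
There are $T=\ell+O(\eps^{1/2})$ and a smooth increasing function $Y$, with $Y(-\infty)=0$ and $Y(s)+Y(-s)=\ell$, such that $Y_j(s)=Y(s-jT)$ solves the infinite chain. The derivatives $Y',Y'',Y'''$ are bounded by $C$. With $Z(s)=Y(s-T/2)$:
\begin{itemize}
\item[(a)] $|Z-\zeta|+|Z'-\zeta'|\le\eps^{1/2}$ for $s\le T/2$;
\item[(b)] $Z'(s)\ge ce^{5s/2}$ and $|Z^{(i)}(s)|\le Ce^{3s/2}$ for $s\le0$ and $0\le i\le3$;
\item[(c)] $Y'(s+T)\le\eps^{1/2}Y'(s)$ for $s\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{A fixed point.} Let $\mathcal K$ be the set of triples $(Z,S,\lambda)$ in which $Z$ is continuous and nondecreasing on $(-\infty,\ell/2+1]$ and
\[
|Z-\zeta|\le\eps^{1/2},\quad 0\le Z(s)\le e^{3s/2},\quad |S-\ell/2|\le\eps^{1/2},\quad|\lambda|\le\eps^{3/4}.
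\]
It is convex and closed in the supremum norm. It is nonempty because $\zeta(s)\le\frac12e^{3s/2}$. Given a triple, put $T=2S$, $u=e^\lambda$ and
\[
B(s)=\phi\big(Z(s)-Z(s-T)\big)+\eps^2g(Z(s)).
\]
Then $|B|\le C\eps$ everywhere, $|B|\le C\eps^2Z$ for $s\le0$, and $B\ge0$ for $s\le-S$. For $s<-S$ define
\begin{equation}\label{cut}
R(s)=Z(s+T)-Z(s),\qquad A=\max\{\phi(R)-B,\ \tfrac12\phi(R)\}.
\end{equation}
For $s\ge-S$ define $A=\phi(R)-B$, where $R$ now solves
\[
R''=-2\phi(R)+B(s)+B(-s),\qquad R(0)=\ell-\ln2+\lambda,\quad R'(0)=0 .
\]
We map the triple to
\[
\hat Z(s)=\int_{-\infty}^s(s-s')A(s')\,ds',\qquad
\hat S=S+\tfrac\ell2-\hat Z(S),\qquad \hat\lambda=\ln2-2\hat Z(0).
\]

The function $R^0(s)=\ell+\lambda-\ln(2\cosh us)$ solves $R''=-4\eps^2e^{2R}$ with the same initial data, and $2\eps^2e^{2R^0}=\frac{d^2}{ds^2}\zeta(us)$. The omitted terms are $O(\eps)$ while $|R-R^0|\le1$. Lemma \ref{gron} and continuity therefore give $|R-R^0|\lesssim\eps$ for $s\ge-S$. For $s<-S$ we have $R(s)=\zeta(s+T)+O(\eps^{1/2})$. Hence
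\begin{equation}\label{Abound}
\begin{aligned}
ce^{2s}&\le A(s)\le Ce^{2s} &&(-T-1\le s\le0),\\
0&\le A(s)\le C\eps^2Z(s+T)\le C\eps^{1/2}e^{3s/2}&&(s\le-T).
\end{aligned}
\end{equation}
It follows that $\hat Z(s)\le C\eps^{1/4}e^{3s/2}$ for $s\le-S$, and that $\hat Z(s)-\zeta(us)$ and its derivative are $\tO(\eps)$ everywhere. The function $\hat Z$ is nondecreasing, since $A\ge0$ for $s\le0$ and $\hat Z'\ge\frac13$ for $s\ge0$. Also $\hat\lambda=\tO(\eps)$ and $\hat S-\ell/2=(1-u)S+\tO(\eps)$.

Thus $\mathcal K$ is mapped into itself. The map is continuous by dominated convergence. Its image is precompact because the functions $\hat Z$ are uniformly Lipschitz and decay uniformly. Schauder's theorem gives a fixed point, which satisfies (a).

\emph{The maximum in \eqref{cut} is its first entry.} We claim that
\begin{equation}\label{ratio}
Z(s)\le C\eps^{3/4}Z(s+T)\qquad(s\le-S).
\end{equation}
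For $s\ge-T$ this follows from $Z(s)\le e^{3s/2}$ and $Z(0)\ge\frac13$. For $s\le-T$ put $\chi(s)=\sup_{s'\le s}e^{-s'/T}Z(s')$. Two integrations of \eqref{Abound}, and monotonicity of $Z$, give respectively
\[
\chi(s)\le C\ell^2\eps^2\chi(s+T),\qquad
\chi(s+T)\le\max\{\chi(s),\,e^{-s/T}Z(s+T)\}.
\]
So $Z(s)\le C\ell^2\eps^2Z(s+T)$, which proves \eqref{ratio}. For $s<-S$ we now have $\phi(R)\ge2\eps^2R\ge\eps^2Z(s+T)\ge2B$. Therefore $Z''=\phi(R)-B$ there too, and
\begin{equation}\label{lower}
Z''(s)\ge\tfrac12\eps^2Z(s+T)\qquad(s<-S).
\end{equation}

\emph{Reflection.} At the fixed point, $Z(S)=\ell/2$ and $R(0)+2Z(0)=\ell$. On $[-S,S]$ the function $R(s)+Z(s)+Z(-s)$ is even and has zero second derivative, so it equals $\ell$. Redefine $Z(s)=\ell-Z(T-s)$ for $s>S$. Then $Z$ is $C^1$, and $R(s)=Z(s+T)-Z(s)$ holds for all $s\le S$. So the travelling wave equation
\[
Z''(s)=\phi\big(Z(s+T)-Z(s)\big)-\phi\big(Z(s)-Z(s-T)\big)-\eps^2g(Z(s))
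\]
holds for $s\le S$. It holds for $s\ge S$ by symmetry, since $g(\ell-y)=-g(y)$. This is where we need $k$ to be an integer. The equation gives smoothness and the bounds on $Y''$ and $Y'''$.

\emph{The tails.} The upper bounds in (b) follow from \eqref{Abound} and, for $Z'''$, from the differentiated equation. By \eqref{Abound}, both $Z$ and $Z'$ are at least $ce^{5s/2}$ on $[-T,0]$. For $s\le-T$, integration of \eqref{lower} over $[s-1,s]$ shows that both are at least $\frac14\eps^2Z(s+T-1)$. Since $\frac14\eps^2e^{5(T-1)/2}\ge1$, the lower bound extends by induction to all $s\le0$.

By symmetry, (c) says that $Z'(s)\le\eps^{1/2}Z'(s+T)$ for $s\le-S$. For $s\ge-T$ this follows from (a) and (b). For $s\le-T$, equations \eqref{Abound}--\eqref{lower} give $Z''(s)\le C\eps^{3/4}Z''(s+T)$, and we integrate.
\end{proof}

This kink has charge $k$, and in the original units its speed is $(1+o(1))\bar v_k/k$. We put
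\[
u_*=Y'(0)=1+O(\eps^{1/2}),\qquad w_j=Y_j'>0,\qquad R_j=Y_{j-1}-Y_j>0 .
\]
By (a) and symmetry, with $\asymp$ denoting equality up to bounded factors,
\begin{equation}\label{stiff}
0\le\phi(R_j)\le\phi'(R_j)\asymp\eps^2+e^{-2|s-(j-1/2)T|}.
\end{equation}

\subsection{One step of the front}

We return to the finite crystal. We say that \emph{the front reaches atom $n$} at time $s_n$ if at that time
\[
y_n=\ell/2,\qquad |y_{n+j}|+|p_{n+j}|\le\eps^{1/4+j/2}\quad(j\ge1),
\]
and we write $u_n=p_n(s_n)$. Nothing is assumed about the atoms behind.

\begin{lemma}\label{step}
Suppose that the front reaches atom $n<N$ with $u_n\ge\frac12$. Then it reaches atom $n+1$ at a time $s_{n+1}\in(s_n,s_n+4\ell]$, and
\[
u_{n+1}\ge u_n-\tO(\eps^{3/4}).
\]
On $[s_n,s_{n+1}]$ we have $|y_{n+j}|+|p_{n+j}|\lesssim\eps^{j/2}$ for $j\ge2$.
\end{lemma}

\begin{proof}
Shift the labels by $n$ and the time by $s_n$, and put $u=u_n$. Let $\bar s$ be the first time at which $y_1=\ell/2$, or $4\ell$ if that is earlier. We work on $[0,\bar s]$.

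While $|y_j|\le1$ for all $j\ge2$, we have $|\phi(\rho_2)|\le C\eps$, and $|\phi(\rho_j)|\le C\eps^2|\rho_j|$ for $j\ge3$. The running supremum $X$ of $\eps^{-j/2}(|y_j|+|p_j|)$ over $j\ge2$ therefore satisfies $X\lesssim1+\eps^{3/2}X$. By continuity $X\lesssim1$ on $[0,\bar s]$. This gives all the assertions about the atoms ahead.

Put $q=p_1$ and $F=\eps^2e^{2\rho_1}\le C$, and define the nondecreasing functions
\[
J(s)=\int_0^s\max\{\phi(\rho_0),0\},\qquad I(s)=\int_0^s2FJ .
\]
Thus $J$ is the push received from behind. By \eqref{eom} and \eqref{apriori},
\begin{equation}\label{pair}
q'=2F+O(\eps),\qquad p_0+q=u+J+\tO(\eps^{3/4}),\qquad F'=2F(p_0-q).
\end{equation}
The second relation and $\rho_1\le\ell+C$ give $2y_1\ge us-\ell/2-C$. Hence $\bar s<4\ell$, and $\bar s$ is the time at which the front reaches the next atom. Bounded speeds give $\bar s\ge c\ell$.

By \eqref{pair}, the quantity $F-q(u-q)$ has derivative $2FJ+\tO(\eps^{3/4})$. Its initial value is $O(\eps^{3/4})$. So $q'=2q(u-q)+2I+\tO(\eps^{3/4})$, that is,
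\[
\big((q-u)e^{2y_1}\big)'=e^{2y_1}\big(2I+\tO(\eps^{3/4})\big).
\]
We have $y_1\le\ell/2$ throughout, and $y_1\ge\ell/2-C$ on $[\bar s-1,\bar s]$. Integration gives
\begin{equation}\label{gain}
q(\bar s-1)\ge u-\tO(\eps^{3/4}),\qquad
u_{n+1}-u_n\ge cI(\bar s-1)-\tO(\eps^{3/4}),
\end{equation}
and the lemma follows because $I\ge0$.
\end{proof}

The bound on $X$ applies equally during the approach of the projectile, with atom $0$ in the role of atom $n+1$. The projectile starts at $y_0\ge-20\ell$ and feels a force $O(\eps)$ until $y_0=\ell/2$. So the front reaches atom $0$, and
\begin{equation}\label{start}
u_0=v_0/\bar v_k+\tO(\eps).
\end{equation}
If Lemma \ref{step} has carried the front to atom $n$, then bounded speeds give
\begin{equation}\label{drift}
|y_{n-j}(s)|\le C\ell(1+j)\qquad(0\le j\le n,\quad s_n\le s\le s_n+4\ell).
\end{equation}
Apart from \eqref{apriori}, this is all that we shall know about the wake.

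\subsection{The kink as a barrier}

The losses allowed by Lemma \ref{step} could add up in a long crystal. We now show that they cannot take the front appreciably below the speed $u_*$.

Extend the solution by $y_j=y_0$ for $j<0$ and $y_j=0$ for $j>N$. When the front has reached atom $n$, compare it with the kink by setting
\[
\xi_j(s)=y_{n+j}(s_n+s)-Y_j(s),\qquad \delta_n=u_n-u_* .
\]
Then $\xi_0(0)=0$ and $\xi_0'(0)=\delta_n$. With the weights
\[
\kappa_j=e^{-\frac32(|j|-\frac12)T}\quad(j<0),\qquad \kappa_0=1,\qquad \kappa_j=\eps^{-(j-1)/4}\quad(j>0),
\]
we define, evaluating at $s=0$,
\[
D_n=\sum_{j\ne0}\kappa_j(|\xi_j|+|\xi_j'|),\quad
\Gamma_n=\sum_j(Y_j'\xi_j'-Y_j''\xi_j),\quad
G_n=\Gamma_n-\eps^{-1/8}D_n^2 .
\]
Here $\Gamma_n$ is the symplectic product of the deviation with the translation mode, familiar from the stability theory of lattice solitary waves \cite{fp02,mi09}. We use it without assuming that the deviation is small in the wake.

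By Proposition \ref{kink}, the first three derivatives of $Y_j$ are $O(\kappa_{-|j|})$ for $|s|\le1$, and so is $Y_j$ itself when $j>0$. With \eqref{apriori} and \eqref{drift} this gives
\begin{equation}\label{Gdelta}
|G_n-u_*\delta_n|\le CD_n\lesssim\eps^{3/4}.
\end{equation}

\begin{proposition}\label{barrier}
Let $2\le n\le N-k-3$, and suppose that $u_0,\dots,u_n\ge\frac12$. Then
\[
G_{n+1}\ge G_n-\tfrac14|G_n|-\eps^{2/3}(2^{-n}+2^{n-N}).
\]
\end{proposition}

\begin{proof}
If $|\delta_n|\ge\eps^{1/2}$, or if $u_{n+1}-u_n\ge\eps^{1/2}$, this follows from \eqref{Gdelta} and Lemma \ref{step}. We therefore assume
\begin{equation}\label{near}
|\delta_n|\le\eps^{1/2},\qquad u_{n+1}-u_n\le\eps^{1/2}.
\end{equation}

\emph{1. The surfaces.} Take $g_j=g$ for $j\le0$ and $j>N$. The extended solution satisfies \eqref{eom} for all integers $j$, with additional forces $e_j$. These are $O(1)$ for $j\le0$. They are $\tO(\eps^{(N-n)/2})$ for $j=N,N+1$ during the present step, by Lemma \ref{step}, and they vanish for all other $j$.

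The truncation of $V$ does not act on atoms $N-k+1,\dots,N$, which are still close to their sites. It acts on one of the atoms $1,\dots,N-k$ only if that atom has $y<-\alpha$ or $y>\ell+\alpha$. Its deviation from the kink then exceeds $\alpha$.

From now on we shift labels and time as in Lemma \ref{step}, and keep the notation $\bar s,u,q,F,J,I$. Put
\begin{gather*}
r_j=\xi_{j-1}-\xi_j,\qquad h_j=\phi(R_j+r_j)-\phi(R_j),\qquad \nu_j=h_j-\phi'(R_j)r_j,\\
\mu_j=g_j(y_j)-g(Y_j)-g'(Y_j)\xi_j,\qquad \omega(r)=\min\{r^2,|r|\}.
\end{gather*}
Then
\begin{equation}\label{dev}
\xi_j''=h_j-h_{j+1}-\eps^2\big(g'(Y_j)\xi_j+\mu_j\big)+e_j .
\end{equation}
Since $n\ge2$ and $N-n\ge4$, the preceding remarks give
\begin{equation}\label{surf}
|\mu_j|\le C\omega(\xi_j),\qquad \sum_j\kappa_j|e_j|\le\beta:=\eps^{3/4}(2^{-n}+2^{n-N}).
\end{equation}

\emph{2. The head of the front stays close to the kink.} Put $\sigma=T/2+\ell/20$, a time shortly after the collision of atoms $0$ and $1$. Let $d(s)=0$ for $s\le\sigma$ and $d(s)=1$ afterwards. We call the atoms $j\ge d$ the head, and set
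\[
E(s)=\sup_{0\le s'\le s}\ \sum_{j\ge d(s')}\kappa_j\big(|\xi_j(s')|+|\xi_j'(s')|\big).
\]
As long as $E\le1$ and $s\le\min\{\bar s,T+1\}$, we claim that
\begin{equation}\label{head}
E(s)\lesssim|\delta_n|+D_n+\beta+\int_0^s|h_d| .
\end{equation}
Indeed, \eqref{stiff} gives $|h_j|\le C\eps|r_j|$ for $j\ge2$. So, apart from $h_0$ and $h_1$, the forces on the head in \eqref{dev} have weighted sum at most $C\eps^{3/4}E+\beta$. For $s\le\sigma$ the term $h_1$ cancels from $(\xi_0+\xi_1)''$. It enters $r_1''$ as $\gamma r_1$ with $|\gamma|\le Ce^{-2|s-T/2|}$, and Lemma \ref{gron} applies. For $s>\sigma$ we have $h_1=h_d$, and we simply integrate. Absorbing the term $\tO(\eps^{3/4}E)$ gives \eqref{head}.

Next we show that $J(\sigma)<\eps^{1/3}$. We have $\int_0^s|h_0|\le J(s)+\tO(\eps)$. While $s\le\sigma$ and $J\le\eps^{1/3}$, estimate \eqref{head} and continuity give $E\lesssim\eps^{1/3}$. During this time $y_1\le\ell/20+1$, so $s<\bar s-1$, and
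\[
q(s)\le\zeta'(\ell/20)+\tO(\eps^{1/3})\le u-\tfrac12\eps^{1/10}.
\]
If $J$ first reached $\eps^{1/3}$ at some $s'\le\sigma$, then \eqref{pair} and \eqref{gain} would give
\[
I(\bar s-1)\ge\eps^{1/3}\big(q(\bar s-1)-q(s')-\tO(\eps)\big)\ge c\eps^{13/30}.
\]
By \eqref{gain} this contradicts \eqref{near}.

It follows that $q(\sigma)=1+O(\eps^{1/10})$, and so by \eqref{near}
\[
\int_\sigma^{\bar s}|\phi(\rho_1)|\le u_{n+1}-q(\sigma)+\tO(\eps)\lesssim\eps^{1/10}.
\]
Together with \eqref{stiff}, we have shown that
\begin{equation}\label{small}
\int_0^\sigma\big(|h_0|+\phi'(R_0)\big)\lesssim\eps^{1/3},\qquad
\int_\sigma^{\bar s}\big(|h_1|+\phi'(R_1)\big)\lesssim\eps^{1/10}.
\end{equation}
Hence $E\lesssim\eps^{1/10}$ up to the time $\min\{\bar s,T+1\}$. Now $Y_1(T)=\ell/2$, and $w_1\ge\frac12$ on $[\sigma,T+1]$. Therefore $\bar s<T+1$. Writing $E=E(\bar s)$ from now on, we have $|\bar s-T|\le2E$.

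\emph{3. Convexity.} The function $\psi(r)=e^r-1-r$ satisfies $\psi(2r)\ge2\psi(r)$ and $\psi\ge c\,\omega$. So for every real value of $r_j$,
\begin{equation}\label{convex}
\nu_j=2\eps^2\big[e^{2R_j}\psi(2r_j)-e^{R_j}\psi(r_j)\big]\ge\phi'(R_j)\psi(r_j)\ge c\,\phi'(R_j)\,\omega(r_j).
\end{equation}
For $j\le1$ we have $|h_j|\le C$ and $|r_j|\lesssim1+|j|$, by \eqref{apriori} and \eqref{drift}. Thus $\nu_j\lesssim1+|j|$, and \eqref{convex} gives
\begin{equation}\label{square}
\phi'(R_j)r_j^2+h_j^2\lesssim(1+|j|)\,\nu_j\qquad(j\le1).
\end{equation}
We shall bound the influence of the wake by the nonnegative quantity
\[
P=\int_0^{\bar s}\sum_{j\le d}w_j\nu_j\,ds .
\]
On each of the intervals $[0,\sigma]$ and $[\sigma,\bar s]$, the identity $h_d=\nu_d+\phi'(R_d)r_d$, the Cauchy--Schwarz inequality and \eqref{square} give
\[
\Big(\int|h_d|\Big)^2\lesssim\int\big(\nu_d+\phi'(R_d)\big)\int\nu_d
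\lesssim\int\big(|h_d|+\phi'(R_d)\big)\int\nu_d .
\]
On the first interval $w_0\ge c\eps^{1/8}$ by Proposition \ref{kink}, and on the second $w_1\ge\frac12$. From \eqref{head} and \eqref{small} we obtain
\begin{equation}\label{Eest}
E^2\lesssim\delta_n^2+D_n^2+\beta^2+\eps^{1/10}P .
\end{equation}

\emph{4. The deviation at the next step.} We claim that
\begin{equation}\label{Dest}
D_{n+1}^2\lesssim\eps^{1/2}E^2+\beta^2+\eps^{1/4}P .
\end{equation}
The number $D_{n+1}$ compares the solution at time $\bar s$ with the kink at time $T$, giving weight $\kappa_{j-1}$ to atom $j\ne1$. Replacing $T$ by any time between $T$ and $\bar s$ changes it by at most
\[
C|\bar s-T|\sum_{j\ne0}\kappa_j\kappa_{-|j|}\le C\eps^{3/4}E.
\]
So we may use $\xi_j(\bar s)$ and $\xi_j'(\bar s)$. The atoms $j\ge2$ contribute at most $\eps^{1/4}E$. For $j\le0$ we use
\[
|\xi_j(\bar s)|+|\xi_j'(\bar s)|\le C\int_{\bar s-1}^{\bar s}\big(|\xi_j|+|\xi_j''|\big),\qquad
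\xi_j=\xi_1+\sum_{i=j+1}^1r_i .
\]
By \eqref{dev} and \eqref{surf}, these atoms contribute at most $C$ times
\[
\eps^{3/4}E+\beta+\int_{\bar s-1}^{\bar s}\Big(\sum_{j\le1}\kappa_{j-2}|r_j|+\sum_{j\le0}\kappa_{j-1}|h_j|+\kappa_{-1}|h_1|\Big).
\]
On this time interval $w_1\ge\frac12$ and $\phi'(R_1)\ge c\eps$. For $j\le0$ we have $w_j\ge ce^{-\frac52(|j|+\frac12)T}$ and $\phi'(R_j)\ge2\eps^2$. Hence, for $j\le0$,
\[
\frac{\kappa_{-1}^2}{w_1\phi'(R_1)}+\frac{\kappa_{-1}^2}{w_1}\le C\eps^{1/2},\qquad
\frac{\kappa_{j-2}^2}{w_j\phi'(R_j)}+\frac{\kappa_{j-1}^2}{w_j}\le C\eps^{1/4}e^{-|j|T/2}.
\]
By \eqref{square} and the Cauchy--Schwarz inequality, the square of the last integral is $\tO(\eps^{1/4}P)$. This proves \eqref{Dest}.

\emph{5. The change in $\Gamma$.} Let
\[
\Gamma(s,\tau)=\sum_j\Big[Y_j'(\tau)\big(p_j(s)-Y_j'(\tau)\big)-Y_j''(\tau)\big(y_j(s)-Y_j(\tau)\big)\Big].
\]
Then $\Gamma_n=\Gamma(0,0)$ and $\Gamma_{n+1}=\Gamma(\bar s,T)$. This series and its derivatives converge uniformly, by \eqref{drift} and the decay of the kink. For $\tau$ between $\bar s$ and $T$,
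\[
\partial_\tau\Gamma(\bar s,\tau)=\sum_j\big[Y_j''(p_j-Y_j')-Y_j'''(y_j-Y_j)\big]=O(E+D_{n+1}).
\]
Therefore $\Gamma_{n+1}=\Gamma(\bar s,\bar s)+O(E^2+D_{n+1}^2)$.

The functions $w_j$ solve the equations linearized about the kink. When we differentiate $\Gamma(s,s)$ using \eqref{dev} and sum by parts, the terms linear in $\xi$ cancel, leaving
\begin{equation}\label{identity}
\frac{d}{ds}\Gamma(s,s)=\sum_j(w_j-w_{j-1})\nu_j-\eps^2\sum_jw_j\mu_j+\sum_jw_je_j .
\end{equation}
The last sum is $O(\beta)$. The terms with $j>d$ in the first sum, and with $j\ge d$ in the second, involve only the head and total $O(E^2)$.

For $j\le d$, Proposition \ref{kink}(b,c) gives $w_{j-1}\le\eps^{1/20}w_j$. The rest of the first sum therefore has time integral at least $(1-\eps^{1/20})P$. For the rest of the second sum we use $\omega(\xi_{j-1})\le4\omega(\xi_j)+4\omega(r_j)$, which gives
\[
\sum_{j<d}w_j\omega(\xi_j)\le4\eps^{1/20}\sum_{j\le d}w_j\big(\omega(\xi_j)+\omega(r_j)\big).
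\]
Absorb the terms $\omega(\xi_j)$ with $j<d$ on the left. Since $\eps^2\omega(r_j)\le C\nu_j$ by \eqref{convex}, we get
\[
\eps^2\sum_{j<d}w_j|\mu_j|\le CE^2+C\eps^{1/20}\sum_{j\le d}w_j\nu_j .
\]
Integration of \eqref{identity} now yields
\[
\Gamma_{n+1}-\Gamma_n\ge\tfrac12P-\tO(E^2+D_{n+1}^2+\beta).
\]

Finally we insert \eqref{Dest}, then \eqref{Eest}, and then $\delta_n^2\le C(G_n^2+D_n^2)$ from \eqref{Gdelta}:
\begin{align*}
G_{n+1}-G_n&\ge\tfrac12P+\eps^{-1/8}D_n^2-\tO\big(E^2+\eps^{-1/8}D_{n+1}^2+\beta\big)\\
&\ge\tfrac12P+\eps^{-1/8}D_n^2-\tO\big(G_n^2+D_n^2+\eps^{1/10}P+\beta\big)\\
&\ge-\tO(G_n^2+\beta).
\end{align*}
Since $|G_n|\le C\eps^{1/2}$ by \eqref{Gdelta} and \eqref{near}, the proposition follows.
\end{proof}

\subsection{Arrival and ejection}

\begin{lemma}\label{arrive}
Under the hypotheses of Theorem \ref{main}, the front reaches every atom $n\le N$, and $u_n\ge1-C\eps^{1/2}$.
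\end{lemma}

\begin{proof}
By Lemma \ref{step}, any $k+4\lesssim1$ steps lose at most $\tO(\eps^{3/4})$ in speed. With \eqref{start}, this settles the case $N\le k+4$. In the remaining case it shows that $G_2\ge\frac12\eps^{1/3}$, and that we need only treat $n\le N-k-2$.

Put $L_n=\eps^{1/2}(2^{-n}-2^{n-N})$. We show by induction that $G_n\ge L_n$ for $2\le n\le N-k-2$. By \eqref{Gdelta} this inequality implies $u_n\ge1-C\eps^{1/2}$, so Lemma \ref{step} and Proposition \ref{barrier} remain available. The map $x\mapsto x-\frac14|x|$ is increasing, and hence
\[
G_{n+1}\ge L_n-\big(\tfrac14\eps^{1/2}+\eps^{2/3}\big)(2^{-n}+2^{n-N})\ge L_{n+1}.\qedhere
\]
\end{proof}

The last atom may leave as part of a bound group, as in some of the runs in \cite{dcer10}. We must show that it is not eventually pulled back. For this we take a maximum over groups of atoms, in the manner of Graf's construction in many-body scattering \cite{gr90}.

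\begin{lemma}\label{escape}
If the front reaches atom $N$ with $u_N\ge c$, then
\[
\liminf_{s\to\infty}y_N(s)/s\ge u_N-C\eps^{1/2}.
\]
\end{lemma}

\begin{proof}
Shift time so that $s_N=0$. Put $\eta=\eps^{1/2}$, and let $M$ be a large integer constant. For $1\le i\le\min\{M,N+1\}$ define
\[
z_i(s)=y_{N+1-i}(s)-(u_N-i\eta)s,\qquad Q_i=z_1+\dots+z_i .
\]
Let $Q_0=0$ and $Q=\max_{i\ge0}Q_i$. By \eqref{drift}, $z_i(0)=\tO(1)$.

Consider a time $s\ge\eps^{-1/4}$, and an index $i\ge1$ attaining the maximum. It is not $M$, because $\sum p_j^2\le C$ gives
\[
Q_M-Q_1\le\tO(1)+C\sqrt M\,s-\tfrac12(M-1)u_Ns<0 .
\]
Maximality gives $z_i\ge0$. Since $\rho_j\le\ell+C$, each of the last $i$ atoms has
\begin{equation}\label{out}
y_j\ge(u_N-M\eta)s-M(\ell+C),
\end{equation}
and so lies outside the crystal. If $i=N+1$, then $Q_i''=0$. Otherwise $z_{i+1}\le0$, so $\rho_{N+1-i}\le-\eta s$ and
\[
Q_i''=\phi(\rho_{N+1-i})\ge-2\eps^2e^{-\eta s}.
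\]
Thus $Q+2\eps e^{-\eta s}$ is a maximum of finitely many $C^2$ functions, each with nonnegative second derivative wherever it attains the maximum. It is therefore convex on $[\eps^{-1/4},\infty)$.

We have $Q(\eps^{-1/4})\le C\eps^{-1/4}$. On the other hand $p_N'\ge-\tO(\eps^2)$, so $Q(\eps^{-1})\ge z_1(\eps^{-1})\ge\frac12\eps^{-1/2}$. By convexity $Q>0$ for all $s\ge\eps^{-1}$. The maximum is then attained at some $i\ge1$, and \eqref{out} holds for $j=N$.
\end{proof}

Lemmas \ref{arrive} and \ref{escape} give $\liminf y_N/s\ge1-C\eps^{1/2}\ge1-\eps^{1/3}$. Since $(x_N-Na)/t=\bar v_k\,y_N/s$, this proves Theorem \ref{main}.

\section{A heavier boundary atom}

In \cite{dcer10}, a last atom of mass 10 prevented ejection at $v_0=0.66$ but not at $v_0=1.65$. We can show that no fixed mass prevents it at high speeds, whatever the thickness.

\begin{theorem}
Give atom $N$ a fixed mass $m\ge1$, and let $\ell_0$ depend also on $m$. Under the other hypotheses of Theorem \ref{main}, for every $N\ge1$,
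\[
\liminf_{t\to\infty}\frac{x_N(t)}t\ge(1-\eps^{1/3})\,\frac{2\bar v_k}{m+1}.
\]
\end{theorem}

\begin{proof}
Constants may now depend on $m$. The bounds \eqref{apriori}, \eqref{start} and Lemma \ref{step} for $n\le N-2$ are unchanged. In Proposition \ref{barrier} the force $e_N$ gains a term $(1-m)y_N''=\tO(\eps^{(N-n)/2})$, which is of the size already allowed. So $u:=u_{N-1}\ge1-C\eps^{1/2}$.

In the last step, the first two relations of \eqref{pair} hold with $mq$ in place of $q$. As before, this gives $\bar s\le C\ell$. Put $\bar m=(m+1)/2$. The quantity $F-mq(u-\bar mq)$ has derivative $2FJ+\tO(\eps^{3/4})$, and therefore
\[
\big((\bar mq-u)e^{2\bar my_1}\big)'=\bar m\,e^{2\bar my_1}\big(2I/m+\tO(\eps^{3/4})\big).
\]
Integration gives $u_N\ge u/\bar m-\tO(\eps^{3/4})$. The proof of Lemma \ref{escape} applies with $Q_i=mz_1+z_2+\dots+z_i$.
\end{proof}

\section{Conclusions}

In the model of \cite{dcer10}, the thickness of the crystal is no obstacle to ejection at high impact speeds. Above a threshold depending only on $a$ and $b$, the last atom always escapes. For $a=1$ and $b=2$ its speed is at least $(e^{-2}-o(1))v_0$, whether the crystal has 64 atoms or $10^7$. Just above the speeds $\bar v_k=e^{2k}/(2\sqrt2)$ it carries away almost all the incident energy.

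We have not computed the threshold, so we make no claim about the particular speeds simulated in \cite{dcer10}, or about the breather regime. We have not determined how many atoms are ejected. The collision picture suggests that a front launched between $\bar v_k$ and $\bar v_{k+1}$ slows to $\bar v_k$, which would make the factor $e^{-ab}$ optimal, but only the lower bound is proved here.

The model also has physical limits. The Morse potential is finite at zero separation, and for $k\ge2$ neighbouring atoms pass each other briefly during a collision. Theorem \ref{main} includes a regime free of this feature: when $ab$ is large, $k=1$ and $\Lambda<\sqrt2$, inequality \eqref{energy} gives $\rho_j<\alpha$, so the atoms stay in order for all time. Finally, our proof needs the crystal ahead of the front to be at rest. Thermal motion and transverse degrees of freedom would have to be included before a quantitative comparison with the mica experiment.

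\end{document}
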